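# A short proof of the phase transition in the long-range random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affonso, Bissacot and Maia proved that the random field Ising model with couplings $J|x-y|^{-\alpha}$ has a phase transition for all $d\ge3$ and $\alpha>d$. Their proof uses multiscale contours of Fröhlich–Spencer type. We give a short, self-contained proof with ordinary Peierls contours. The contours to be erased are chosen by a single maximization over connected sets. The proof also covers all summable ferromagnetic couplings with a doubling property, and all symmetric sub-Gaussian fields.

## 1. Introduction

### The model

Write $|x|$ for the $\ell^1$ norm on $\mathbb Z^d$. Edges, paths and connectedness refer to the nearest-neighbour graph. The couplings $J_{xy}\ge0$, $x\ne y$, are symmetric, translation invariant and summable in $y$. We assume that, for some $J>0$ and $D\ge1$,

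$$
J_{xy}\ge J\ \text{ if } |x-y|=1,
\qquad
J_{xy}\le D\,J_{zy}\ \text{ if } 0<|z-y|\le 2|x-y|. \tag{1}
$$

The main example is $J_{xy}=J|x-y|^{-\alpha}$ with $\alpha>d$, for which $D=2^\alpha$.

The field $h=(h_x)$ is i.i.d. and symmetric, with $\mathbb E e^{\lambda h_x}\le e^{\lambda^2/2}$ for all real $\lambda$. This includes standard Gaussian and uniform $\pm1$ fields.

For finite $\Lambda$, the Gibbs measure $\mu^\pm_{\Lambda,h}$ lives on the configurations $\sigma\in\{-1,1\}^{\mathbb Z^d}$ that equal $\pm1$ outside $\Lambda$. It is proportional to $e^{-\beta H(\sigma)}$, where

$$
H(\sigma)=-\sum_{\{x,y\}\cap\Lambda\neq\emptyset}J_{xy}\sigma_x\sigma_y-\varepsilon\sum_{x\in\Lambda}h_x\sigma_x .
$$

We use the following standard consequences of the FKG inequality (see [4, Chapter 7]). The probability $\mu^+_{\Lambda,h}(\sigma_0=-1)$ is nondecreasing in $\Lambda$. The extremal Gibbs measures $\mu_h^\pm=\lim_{\Lambda\uparrow\mathbb Z^d}\mu^\pm_{\Lambda,h}$ exist and are translation covariant in $h$.

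**Theorem 1.** *Let $d\ge3$ and put $\kappa=J/(200D)$. There is $C=C(d)$ such that, if $\beta\ge C/\kappa$ and $0<\varepsilon\le\kappa/C$, then*

$$
\mathbb P\Big(\mu_h^+(\sigma_0=-1)\le e^{-\beta\kappa/2}\Big)\ \ge\ 1-e^{-\kappa^2/(C\varepsilon^2)}, \tag{2}
$$

*and $\mu_h^+\ne\mu_h^-$ almost surely.*

For $J_{xy}=J|x-y|^{-\alpha}$ this is the main theorem of Affonso, Bissacot and Maia [1], in its full range $d\geq 3$, $\alpha>d$. By monotonicity, (2) also holds in all finite volumes simultaneously.

### Previous work

For nearest-neighbour couplings and $d\ge3$, long-range order was proved by Imbrie [13] at zero temperature and by Bricmont and Kupiainen [5] at low temperature. Ding and Zhuang [9] found a much simpler proof. They flip the field together with the spins, and control the change in free energy by the coarse-graining of Chalker [6] and Fisher, Fröhlich and Spencer [10].

With long-range couplings, erasing one Peierls contour need not lower the energy, because contours interact. Without a field, Ginibre, Grossmann and Ruelle [12] treated $\alpha>d+1$. Affonso, Bissacot, Endo and Handa [2] gave a contour argument for all $\alpha>d$, using disconnected multiscale contours inspired by Fröhlich and Spencer [11].

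The proof in [1] refines these contours and extends the coarse-graining to them. It is the simplest earlier proof that I know of. The later results for Potts models [3] and for dimension two [8] use the same contours.

### What is new

The construction in [1] partitions the whole boundary of a configuration into well-separated groups. A Peierls argument, however, needs only one group that can be erased. We choose a connected set $S\ni0$ that maximizes

$$
K\cdot\#\{\text{sites of }S\text{ on a contour}\}-\#\{\text{other sites of }S\},
$$

and erase the contours contained in $S$. This choice has two consequences.

* **Energy.** By maximality, the interiors of the remaining contours are sparse along line segments. They therefore cancel at most half of the energy gained. This replaces the multiscale partitions and interaction estimates of [1, §2.2].
* **Entropy.** The erased contours lie in one connected set, whose size is at most a constant times the energy gained. They can be counted by walking around a spanning tree. The multiscale entropy bounds of [1, §3.4] are not needed.

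This selection rule and its analysis (Section 3) are the new ingredient. The set $S$ is a variant of the greedy lattice animals of [7].

The field flip is that of [9], and the coarse-graining scheme is that of [6, 10]. We prove everything we need from them. A short translation estimate replaces the projection lemmas of [1, §3.3], and a union bound replaces the majorizing measure theory of [1, §3.2].

The proof also gives more than [1]. The thresholds are explicit in $\alpha$ and do not degenerate as $\alpha\downarrow d$. Couplings such as $|x-y|^{-d}\log^{-2}(1+|x-y|)$ are allowed. So are general symmetric sub-Gaussian fields, a case left open in [1, §5].

## 2. Reduction to two estimates

Fix a box $\Lambda=[-N,N]^d\cap\mathbb Z^d$. A set $X$ *separates* two sites if it contains exactly one of them. Let $\partial X$ be the set of edges whose endpoints are separated by $X$. For finite $X$, put

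$$
E(X)=\sum_{x\in X,\ y\notin X}J_{xy}.
$$

Let $h^X$ be the field $h$ with its signs reversed on $X$, and let $\triangle$ denote symmetric difference.

We identify a configuration with plus boundary condition with its set $M\subset\Lambda$ of minus spins. Then

$$
\mu^+_{\Lambda,h}(M)=\exp\Big(-2\beta E(M)+\beta\varepsilon\sum_{x\in\Lambda}h^M_x-\beta F(h)\Big),
$$

where $e^{\beta F(h)}$ is the normalizing constant. Note that $|\partial F/\partial h_x|\le\varepsilon$ for every $x$. Since $(h^A)^{M\triangle A}=h^M$, we obtain the Ding–Zhuang identity: for $A\subset\Lambda$,

$$
\mu^+_{\Lambda,h}(M)=\mu^+_{\Lambda,h^A}(M\triangle A)\;
e^{-2\beta[E(M)-E(M\triangle A)]}\;e^{\beta[F(h^A)-F(h)]}. \tag{3}
$$

**Definition.** $\mathcal A_n$ is the family of finite sets $A\subset\mathbb Z^d$ for which some connected set $S\ni0$ with $|S|=n$ contains both endpoints of every edge of $\partial A$.

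The next two propositions control the two exponentials in (3).

**Proposition 2.** *Let $d\ge2$ and $0\in M\subset\Lambda$. There are $n\ge1$ and $A\in\mathcal A_n$, with $A\subset\Lambda$, such that*

$$
E(M)-E(M\triangle A)\ge\kappa n .
$$

**Proposition 3.** *Let $d\ge3$. There are $b,C_0>0$, depending only on $d$, such that $|\mathcal A_n|\le e^{bn}$ for all $n$ and the following holds. For each $t\ge C_0$, with probability at least $1-e^{-t^2/C_0}$,*

$$
F(h^A)-F(h)\le 6t\varepsilon n\qquad\text{for all } n\ge1 \text{ and all } A\in\mathcal A_n. \tag{4}
$$

**Proof of Theorem 1.** Take $C=\max(36C_0,\,2b+2)$ and $t=\kappa/(6\varepsilon)\ge C_0$. Suppose that (4) holds.

To each $M\ni0$ assign a pair $(n,A)$ by Proposition 2. Then (3) gives

$$
\mu^+_{\Lambda,h}(M)\le e^{-\beta\kappa n}\,\mu^+_{\Lambda,h^A}(M\triangle A).
$$

For fixed $A$ the map $M\mapsto M\triangle A$ is injective. So the configurations assigned to a given pair $(n,A)$ have total probability at most $e^{-\beta\kappa n}$. As $\beta\kappa\ge2b+2$,

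$$
\mu^+_{\Lambda,h}(\sigma_0=-1)\le\sum_{n\ge1}e^{(b-\beta\kappa)n}\le e^{-\beta\kappa/2}.
$$

Thus the event $\{\mu^+_{\Lambda,h}(\sigma_0=-1)\le e^{-\beta\kappa/2}\}$ has probability at least $1-e^{-\kappa^2/(C\varepsilon^2)}$. These events decrease as $N$ grows, and (2) follows.

Both exponentials in (2) are smaller than $1/2$. By symmetry, (2) also holds for $\mu_h^-(\sigma_0=+1)$. Hence, with positive probability,

$$
\mu_h^+(\sigma_0=-1)<\tfrac12<\mu_h^-(\sigma_0=-1).
$$

The event $\{\mu_h^+\ne\mu_h^-\}$ is translation invariant and the i.i.d. field is ergodic, so this event has probability one. ∎

## 3. Choosing the spins to flip: proof of Proposition 2

### Step 0. Ordinary contours

Let $V$ be the set of endpoints of the edges of $\partial M$. Its connected components $V_1,\dots,V_p$ are the *contours*. Let $\gamma_i$ be the set of edges of $\partial M$ with endpoints in $V_i$. As usual, each contour has an interior $B_i\subset\Lambda$, and

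$$
\partial B_i=\gamma_i,\qquad M=B_1\triangle\cdots\triangle B_p .
$$

We recall why. A unit square has an even number of sides in $\partial M$, and they all lie in the same $\gamma_i$. Every cycle is a sum of unit squares modulo 2, so it crosses $\gamma_i$ an even number of times. Moreover, $\Lambda^c$ is connected and contains no edge of $\partial M$. We may therefore define $B_i$ as the set of sites from which paths to $\Lambda^c$ cross $\gamma_i$ an odd number of times. Both identities follow.

Let $e_1$ be the first coordinate vector. We use two simple facts.

* **(a)** A connected set that meets both $B_i$ and its complement meets $V_i$.
* **(b)** A line parallel to $e_1$ contains at most $|V_i|$ sites of $B_i$. Indeed, the first and last such sites belong to the connected set $V_i$, so their distance is less than $|V_i|$.

### Step 1. The selection

Put $K=48D$. Among the finite connected sets $S\ni0$, choose one that maximizes the *score*

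$$
K|S\cap V|-|S\setminus V|.
$$

A maximizer exists, because $\{0\}$ has score at least $-1$ and only finitely many candidates do.

Let $P$ be any finite connected set that meets $S$. If we add to $S$ both $P$ and all the contours that meet $P$, the resulting set is connected. Its score cannot exceed that of $S$, so

$$
K\sum_{i:\ V_i\cap P\ne\emptyset}|V_i\setminus S|\ \le\ |P\setminus S|. \tag{5}
$$

Taking $P=S$ shows that each contour is either contained in $S$ or disjoint from $S$. Call it *selected* in the first case and *leftover* in the second.

Let $A$ be the symmetric difference of the interiors of the selected contours, and let $B$ be that of the leftover contours. Then $A\subset\Lambda$ and $B=M\triangle A$. The set of endpoints of the edges of $\partial A$ is exactly $S\cap V$. In particular, $A\in\mathcal A_n$ with $n=|S|$.

*The interior $B_i$ of a leftover contour does not meet $S$.* Otherwise, start at a site of $B_i\cap S$ and move in direction $e_1$ for as long as possible within $B_i$. The resulting segment $P$ ends in $V_i$, and $|P|\le|V_i|$ by (b). Then (5) gives $K|V_i|\le|V_i|$, which is false.

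It follows that $B\cap S=\emptyset$. Since $0\in M\cap S$, we get $0\in A$, so $\partial A\ne\emptyset$. The score of $S$ is at least $-1$, and $|S\cap V|\le2|\partial A|$. Therefore

$$
n\le(K+1)|S\cap V|+1\le(2K+3)|\partial A|\le\frac{100D}{J}\,E(A)=\frac{E(A)}{2\kappa}. \tag{6}
$$

### Step 2. The set $B$ is sparse

For $z\notin S$, put $r(z)=\operatorname{dist}(z,S)$ and $I_z=\{z-ke_1: 0\le k\le r(z)\}$. We claim that

$$
|B\cap I_z|\le\frac{2r(z)}{K}. \tag{7}
$$

Let $P$ be the union of $I_z$ and a shortest path from $z$ to $S$. Then $|P\setminus S|\le2r(z)$.

Suppose that the interior $B_i$ of a leftover contour meets $I_z$. Since $P$ also contains a site of $S$, which lies outside $B_i$, fact (a) shows that $P$ meets $V_i$. By (b), $|B_i\cap I_z|\le|V_i|$. Summing over these $i$ and applying (5) proves (7).

### Step 3. The energy gain

A pair is separated by $M=A\triangle B$ if and only if it is separated by exactly one of $A$ and $B$. Define

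$$
u(x)=\sum_{y:\ A\text{ separates }x,y}J_{xy},
\qquad\text{so that}\qquad \sum_{x\in\mathbb Z^d}u(x)=2E(A).
$$

A pair separated by both $A$ and $B$ has one of its sites in $B$. Hence

$$
E(M)\ \ge\ E(A)+E(B)-2\sum_{x\in B}u(x). \tag{8}
$$

We now show that $u$ varies slowly, so that the sparse set $B$ carries little of its mass. For $x\in B$, let $W_x=\{x+ke_1:0\le k\le r(x)/2\}$. Every $z\in W_x$ lies outside $S$ and satisfies

$$
u(x)\le D\,u(z),\qquad x\in I_z,\qquad |W_x|\ge r(z)/3. \tag{9}
$$

For the first claim, suppose that $A$ separates $x$ and $y$. Every path from $x$ to $y$ then meets $S$. So $|x-y|\ge r(x)$, and therefore $|z-y|\le2|x-y|$. The segment $W_x$ avoids $S$, so $A$ also separates $z$ and $y$. By (1), $J_{xy}\le DJ_{zy}$, and we sum over $y$.

The other two claims follow from

$$
|z-x|\le \tfrac12r(x)\le r(z)\le\tfrac32r(x)
\qquad\text{and}\qquad |W_x|\ge \tfrac12 r(x).
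$$

Now average over $z\in W_x$, exchange the sums, and use (9) and (7):

$$
\sum_{x\in B}u(x)
\le D\sum_{x\in B}\sum_{z\in W_x}\frac{u(z)}{|W_x|}
\le D\sum_{z\notin S}u(z)\,\frac{3\,|B\cap I_z|}{r(z)}
\le\frac{6D}{K}\cdot2E(A)=\frac{E(A)}4 .
$$

By (8) and (6), $E(M)-E(B)\ge E(A)/2\ge\kappa n$. ∎

## 4. The cost of flipping the field: proof of Proposition 3

The couplings play no role in this section. We use only that $F$ is $\varepsilon$-Lipschitz in each coordinate. The first lemma is proved in [9] for Gaussian fields. We use the martingale argument of Kontorovich [14], which covers all our fields.

**Lemma 4.** *For distinct finite sets $X,Y$ and $s>0$,*

$$
\mathbb P\big(F(h^X)-F(h^Y)>s\big)\le\exp\Big(-\frac{s^2}{16\,\varepsilon^2|X\triangle Y|}\Big).
$$

*Proof.* Since $h^Y$ has the law of $h$ and $h^X=(h^Y)^{X\triangle Y}$, we may assume that $Y=\emptyset$. Condition on the field outside $X$. Then $f=F(h^X)-F(h)$ has mean zero by symmetry, and it is $2\varepsilon$-Lipschitz in each of the $|X|$ remaining variables.

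Let $g:\mathbb R\to\mathbb R$ be $2\varepsilon$-Lipschitz, and let $\xi,\xi'$ be independent copies of $h_0$. Jensen's inequality and the symmetry between $\xi$ and $\xi'$ give

$$
\mathbb E e^{\lambda(g(\xi)-\mathbb Eg(\xi))}
\le\mathbb E\cosh\big(\lambda(g(\xi)-g(\xi'))\big)
\le\mathbb E\cosh\big(2\varepsilon\lambda(\xi-\xi')\big)
\le e^{4\varepsilon^2\lambda^2}.
$$

Integrating out the variables one at a time yields $\mathbb Ee^{\lambda f}\le e^{4\varepsilon^2\lambda^2|X|}$. Apply Markov's inequality with $\lambda=s/(8\varepsilon^2|X|)$. ∎

For $\ell\geq0$, an *$\ell$-cube* is a set $2^\ell x+\{0,\dots,2^\ell-1\}^d$ with $x\in\mathbb Z^d$. For finite $A$, let $A_\ell$ be the union of the $\ell$-cubes that have more than half of their sites in $A$. Then $A_0=A$, and $A_\ell=\emptyset$ for large $\ell$.

**Lemma 5.** *Let $d\ge3$. There are $a,b\ge1$, depending only on $d$, such that for all $n\ge1$ and $\ell\ge0$:*

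1. *Every $A\in\mathcal A_n$ satisfies $|A_\ell\triangle A_{\ell+1}|\le an2^\ell$, and $A_\ell=A_{\ell+1}$ if $4^\ell>an$.*
2. *As $A$ ranges over $\mathcal A_n$, the pair $(A_\ell,A_{\ell+1})$ takes at most $\exp(bn3^{-\ell})$ values.*

*Proof.* Let $A\in\mathcal A_n$, let $S$ be as in the definition of $\mathcal A_n$, and put $R_\ell=A_\ell\triangle A_{\ell+1}$.

*Part 1.* For a unit vector $e$ we have $A\triangle(A+e)\subset S$. By the triangle inequality, $|A\triangle(A+v)|\le n|v|$ for all $v\in\mathbb Z^d$.

Put $L=2^\ell$. Each site of $A\triangle A_\ell$ is separated by $A$ from at least half of the sites of its $\ell$-cube. Hence

$$
\frac{L^d}{2}\,|A\triangle A_\ell|\le\sum_{v\in(-L,L)^d\cap\mathbb Z^d}|A\triangle(A+v)|\le(2L)^d\cdot dLn .
$$

Applying this at scales $\ell$ and $\ell+1$ gives $|R_\ell|\le an2^\ell$ with $a=3d\,2^{d+1}$.

Since $d\ge3$, an $\ell$-cube has at least $8^\ell$ sites. So $R_\ell$ is a union of at most $m=\lfloor an4^{-\ell}\rfloor$ such cubes. In particular, it is empty if $4^\ell>an$.

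*Part 2.* We first count the possible sets $R_\ell$. At most $m$ of the $(\ell+1)$-cubes meet $R_\ell$. Each of them meets both $A$ and $A^c$, and therefore meets $S$. Pick a site of $S$ in each.

A walk from $x_0=0$ around a spanning tree of $S$ visits all of $S$ in at most $2n$ steps. List the chosen sites in order of first visit, repeating the last entry as needed, to get a sequence $x_0,x_1,\dots,x_m$. Its increments form a vector $w\in\mathbb Z^{dm}$ with $|w|\le2n$. For any $\lambda>0$, the number of such vectors is at most

$$
\sum_{w\in\mathbb Z^{dm}}e^{\lambda(2n-|w|)}\le e^{2\lambda n}(1+2/\lambda)^{dm}.
$$

Given the sites, $R_\ell$ is specified by choosing, for each of $x_1,\dots,x_m$, a subset of the $2^d$ $\ell$-cubes inside its $(\ell+1)$-cube. Take $\lambda=4^{-\ell}$. The logarithm of the number of possible sets $R_\ell$ is then at most

$$
n4^{-\ell}\Big(2+ad\log(1+2\cdot4^\ell)+a2^d\log2\Big)\le\tfrac23\,bn3^{-\ell}
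$$

for a suitable $b=b(d)$.

Finally, $A_\ell=R_\ell\triangle R_{\ell+1}\triangle\cdots$, so the pair $(A_\ell,A_{\ell+1})$ is determined by $(R_k)_{k\ge\ell}$. Summing the last bound over the scales $k\ge\ell$ proves part 2. ∎

**Proof of Proposition 3.** Part 2 of Lemma 5 with $\ell=0$ gives $|\mathcal A_n|\le e^{bn}$.

Call $(n,\ell)$ *bad* if some $A\in\mathcal A_n$ satisfies

$$
F(h^{A_\ell})-F(h^{A_{\ell+1}})>t\varepsilon n\,(2/3)^{\ell/2}.
$$

If no pair is bad, then summing over $\ell$ gives (4), because $\sum_{\ell\ge0}(2/3)^{\ell/2}<6$.

Suppose that $t^2\ge32ab$. By Lemmas 4 and 5 and a union bound,

$$
\mathbb P\big((n,\ell)\text{ is bad}\big)
\le\exp\Big(bn3^{-\ell}-\frac{t^2n^2(2/3)^\ell}{16\,an2^\ell}\Big)
\le\exp\Big(-\frac{t^2\,n3^{-\ell}}{32a}\Big).
$$

By part 1 of Lemma 5, a pair can be bad only if $4^\ell\le an$. For each $n$ there are at most $an$ such $\ell$, and they satisfy $3^\ell\le(4^\ell)^{4/5}\le an^{4/5}$. Therefore

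$$
\mathbb P(\text{some pair is bad})
\le\sum_{n\ge1}an\exp\Big(-\frac{t^2n^{1/5}}{32a^2}\Big)
\le\exp\Big(-\frac{t^2}{64a^2}\Big)
$$

once $t$ exceeds a constant depending only on $d$. This proves Proposition 3 and completes the proof of Theorem 1. ∎

## References

1. L. Affonso, R. Bissacot, J. Maia, *Phase transitions in multidimensional long-range random field Ising models*, arXiv:2307.14150.
2. L. Affonso, R. Bissacot, E. O. Endo, S. Handa, *Long-range Ising models: contours, phase transitions and decaying fields*, J. Eur. Math. Soc. 27 (2025), 1679–1714.
3. L. Affonso, R. Bissacot, G. Faria, K. Welsch, *Phase transition in long-range $q$-state models via contours. Clock and Potts models with fields*, arXiv:2410.01234.
4. A. Bovier, *Statistical Mechanics of Disordered Systems: A Mathematical Perspective*, Cambridge University Press, 2006.
5. J. Bricmont, A. Kupiainen, *Phase transition in the 3d random field Ising model*, Comm. Math. Phys. 116 (1988), 539–572.
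6. J. T. Chalker, *On the lower critical dimensionality of the Ising model in a random field*, J. Phys. C 16 (1983), 6615–6622.
7. J. T. Cox, A. Gandolfi, P. S. Griffin, H. Kesten, *Greedy lattice animals I: upper bounds*, Ann. Appl. Probab. 3 (1993), 1151–1169.
8. J. Ding, F. Huang, J. Maia, *Phase transitions in low-dimensional long-range random field Ising models*, arXiv:2412.19281.
9. J. Ding, Z. Zhuang, *Long range order for random field Ising and Potts models*, Comm. Pure Appl. Math. 77 (2024), 37–51; arXiv:2110.04531.
10. D. S. Fisher, J. Fröhlich, T. Spencer, *The Ising model in a random magnetic field*, J. Stat. Phys. 34 (1984), 863–870.
11. J. Fröhlich, T. Spencer, *The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy*, Comm. Math. Phys. 84 (1982), 87–101.
12. J. Ginibre, A. Grossmann, D. Ruelle, *Condensation of lattice gases*, Comm. Math. Phys. 3 (1966), 187–193.
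13. J. Z. Imbrie, *The ground state of the three-dimensional random-field Ising model*, Comm. Math. Phys. 98 (1985), 145–176.
14. A. Kontorovich, *Concentration in unbounded metric spaces and algorithmic stability*, arXiv:1309.1007.
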